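# Global Phase Locking in the Ternary Model of Kerr Frequency Combs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ternary phase model of a damped, driven Kerr cavity synchronizes from almost every initial condition, for any number of comb teeth and any spectral shape, provided the power falls at least threefold from each tooth to the next. For flat, exponential and hyperbolic-secant spectra of any width, almost every state above a universal level of coherence synchronizes. The relaxation rates of an exponential comb are found in closed form in the limit of large span. A single $\pi$ phase step is always unstable, but some decreasing spectra support stable states with several steps.

PACS numbers: 05.45.Xt, 42.65.Re, 42.65.Sf, 42.65.Tg

A Kerr microresonator driven by a continuous-wave laser can emit short pulses with no modulator or saturable absorber in the cavity. The field obeys the Lugiato–Lefever equation (LLE) [1,2], whose stable patterns include Turing rolls and cavity solitons [3]. Each pattern is a frequency comb with locked phases. A basic question is whether the locked state merely survives small perturbations or is reached from essentially any start.

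Coillet and Chembo described locking as a cascade of locked triplets [4], and Wen *et al.* connected it with oscillator synchronization [5]. Taheri *et al.* [6,7] reduced the LLE to a phase model with ternary coupling. They proved linear stability of the synchronized state for teeth of equal magnitude and treated exponentially decaying magnitudes numerically. Reference [6] also proposed that the $\pi$ phase steps seen in experiments [8] are stable states of the model. DeTal *et al.* [9] noted that the equal-magnitude model is a gradient flow, and their simulations suggest that almost every initial condition synchronizes. The same potential is optimized when a signal is recovered from its bispectrum. There, random initialization succeeds in practice [10], but spurious optima exist for special spectra [11]. The published evidence for global synchronization is thus numerical, and the property must depend on the spectrum.

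In this paper, we prove global results that hold for every comb span. Steep spectra have no stable equilibrium other than the synchronized state (Theorem 2). For the standard broad spectra, any competing equilibrium that is stable lies below a universal coherence level (Theorem 3). We also solve the linear problem for the infinite exponential comb (Theorem 1) and re-examine the stability of $\pi$ steps (Theorem 4). Longer estimates are given in the Supplemental Material (SM).

In normalized form the LLE reads
$$
\partial_\tau\psi=-(1+i\alpha)\psi-i\frac{d_2}{2}\partial_\theta^2\psi+i|\psi|^2\psi+F, \tag{1}
$$
with detuning $\alpha$, dispersion $d_2$ and pump $F$. Write the comb teeth as $a_\eta e^{i\phi_\eta}$, where $|\eta|\le N$ and $N\ge2$. For Turing rolls, $\eta$ counts multiples of the primary mode number. As in the stability analysis of Ref. [6], the magnitudes $a_{-\eta}=a_\eta>0$ are frozen, and the averages $(\phi_\eta+\phi_{-\eta})/2-\phi_0$ share one value $\zeta$ with $\sin\zeta>0$. With time in units of $(a_0\sin\zeta)^{-1}$, the differences $\Delta_\eta=(\phi_\eta-\phi_{-\eta})/2$ obey
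$$
\dot\Delta_\eta=\frac1{a_\eta}\sum_l a_la_{\eta-l}\sin(\Delta_l+\Delta_{\eta-l}-\Delta_\eta), \tag{2}
$$
where $a_\eta=0$ for $|\eta|>N$. The *synchronized* states are $\Delta_\eta=s\eta \pmod{2\pi}$.

A *triad* is an ordered pair $l,m\ge1$ with *level* $l+m\le N$. For $x\in\mathbb R^N$ put $[x]_{lm}=x_l+x_m-x_{l+m}$. Each triad has a mismatch $\chi_{lm}=[\Delta]_{lm}$ and a weight $w_{lm}=a_la_ma_{l+m}$. Equation (2) is then the gradient flow
$$
a_\eta^2\dot\Delta_\eta=\frac{\partial U}{\partial\Delta_\eta},\qquad U=\sum w_{lm}\cos\chi_{lm}. \tag{3}
$$
We call $U/\sum w_{lm}$ the *coherence*. It never decreases in time, and it equals 1 only in a synchronized state. At an equilibrium,
$$
\sum w_{lm}\,[x]_{lm}\sin\chi_{lm}=0\quad\text{for all }x, \tag{4}
$$
and the relaxation rates are the eigenvalues of
$$
Q(x)=\sum w_{lm}\,[x]_{lm}^2\cos\chi_{lm} \tag{5}
$$
relative to $\sum a_\eta^2x_\eta^2$. An equilibrium is *admissible* if $Q\ge0$. Almost every trajectory converges to an admissible equilibrium (SM, Sec. S1).

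We begin with linear stability. In a synchronized state $Q$ is a sum of squares, and it vanishes only on the rotation mode $x_\eta\propto\eta$. This state is therefore stable for every spectrum. For the exponential spectrum the rates can be found exactly.

**Theorem 1.** *Let $a_\eta=e^{-k_0|\eta|}$ with $k_0>0$. For $N=\infty$ the relaxation rates of the synchronized state are simple, and they are*
$$
0,\qquad \coth k_0+\nu\quad(\nu=0,1,2,\dots). \tag{6}
$$
*For each fixed $j$, the $j$th smallest rate at finite $N$ tends to the $j$th of these values as $N\to\infty$.*

To see this, put $r=e^{-k_0}$, $c=\coth k_0$ and $v_\eta=r^\eta x_\eta$. Linearizing Eq. (2) gives $\dot v=-Lv$, with
$$
(Lv)_\eta=(\eta+c)v_\eta-2\sum_{l\ge1}\big(r^{|\eta-l|}-r^{\eta+l}\big)v_l .
$$
Acting on $\sum v_\eta\sin\eta\theta$, this is $L=|\partial_\theta|+c-2P$, where $P=\sum_{k\in\mathbb Z}r^{|k|}e^{ik\theta}$. This operator also governs perturbations of the periodic Benjamin–Ono wave. Its analogue on the line was diagonalized in Ref. [12], and we borrow the Blaschke-product eigenfunctions used in Ref. [13].

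Let $B(z)=(z-r)/(1-rz)$. On $z=e^{i\theta}$ we have $B=e^{i\beta(\theta)}$ with $\beta'=P$. The function $z^\nu B^2$ has no negative frequencies, so $|\partial_\theta|$ acts on it as $-i\partial_\theta$, which multiplies it by $\nu+2P$. Hence its imaginary part $\sin(\nu\theta+2\beta)$ is an eigenfunction with eigenvalue $c+\nu$.

If $v$ is orthogonal to all of these, then $\sum v_\eta z^\eta$ is orthogonal in the Hardy space to every function with a double zero at $r$. It therefore has the form $(c_0+c_1z)/(1-rz)^2$. It vanishes at $z=0$, so $v_\eta\propto\eta r^\eta$, which is the rotation mode. The list (6) is thus complete. The limit $N\to\infty$ is taken in Sec. S2. The plateau of the slowest rate found numerically in Ref. [6] is, in our units, $\coth k_0$.

We turn to arbitrary initial conditions.

**Theorem 2.** *Suppose $a_{\eta+1}^2\le a_\eta^2/3$ for $1\le\eta<N$. Then every equilibrium that is not synchronized is linearly unstable, and almost every initial condition converges to a synchronized state. Every nonzero relaxation rate of that state exceeds $a_1/10$.*

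The hypothesis is a drop of about 4.8 dB per tooth. Nothing else is assumed about the spectrum or about $N$.

For the proof, fix an admissible equilibrium. We choose real values for the phases one tooth at a time, in the order of the cascade of Ref. [4] and of frequency marching [10]. The difficulty is that each tooth is also pushed by the higher teeth, whose phases are still unknown, and these errors could accumulate with $N$. Three ingredients control them.

The first is the balance of a single tooth. Put $\lambda_k=-a_k^{-1}\partial^2U/\partial\Delta_k^2\ge0$. Together with $\partial U/\partial\Delta_k=0$, this gives
$$
\lambda_ke^{i\Delta_k}=\sum_{l=1}^{k-1}a_la_{k-l}e^{i(\Delta_l+\Delta_{k-l})}+2\sum_{m\ge1}a_ma_{k+m}e^{i(\Delta_{k+m}-\Delta_m)}+2a_ka_{2k}e^{i\Delta_k}\cos\chi_{kk}. \tag{7}
$$
The first sum has total weight $f_k=\sum_{l=1}^{k-1}a_la_{k-l}$. The remaining terms add up to a number $Z$ with
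$$
|Z|\le b_k=2\sum_{m\ge1}a_ma_{k+m}+2a_ka_{2k}.
$$
In Sec. S3 we show that $b_k/f_k\le\sin\delta_k$, where $\delta_3=\delta_4=0.57$ and $\delta_k=0.34$ for $k\ge5$.

The second ingredient is the spread of slopes. Once $\Delta_1,\dots,\Delta_k$ are chosen, let $I_k$ be the smallest interval containing all $\Delta_j/j$ with $j\le k$, and let $\omega_k$ be its length. Let $t_k$ be the distance from $\Delta_k$ to $kI_{k-1}$. Every sum $\Delta_l+\Delta_{k-l}$ lies in $kI_{k-1}$, so
$$
\omega_k=\sum_{j=2}^k\frac{t_j}{j},\qquad t_k\le|\chi_{l,k-l}|\le k\omega_{k-1}+t_k. \tag{8}
$$
We claim that, for $k\ge3$, if
$$
k\omega_{k-1}+2\delta_k<\pi, \tag{9}
$$
then $\Delta_k$ can be chosen with $t_k\le\delta_k$. Indeed, the right side of Eq. (7) is a positive combination of the numbers $e^{i(\Delta_l+\Delta_{k-l})}+Z/f_k$. Each is nonzero and has an argument within $\delta_k$ of $kI_{k-1}$. By (9) they lie in a sector of opening less than $\pi$, so their combination is nonzero and lies in the same sector.

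The third ingredient is a balance over all teeth chosen so far. Let $H_n$ be the statement that $t_k\le0.57$ and $k\omega_{k-1}+2t_k\le\pi$ for $2\le k\le n$. Under $H_n$, a triad of level $k\le n$ has $t_k\le|\chi|\le\pi-t_k$, and so
$$
\chi\sin\chi\ge t_k\sin t_k\ge t_k^2/1.06 .
$$
Let $\sigma$ be the midpoint of $I_n$. In Eq. (4) take $x_k=\Delta_k-\sigma k$ for $k\le n$ and $x_k=0$ otherwise. Then $[x]=\chi$ up to level $n$, while $|[x]|\le j\omega_n/2$ at each level $j>n$. Writing $W_k=a_kf_k$ for the total weight of level $k$, we obtain
$$
\sum_{k=2}^nW_kt_k^2\le0.53\,\omega_n\sum_{j=n+1}^NjW_j. \tag{10}
$$
The Cauchy–Schwarz inequality applied to $\omega_n=\sum t_k/k$ now yields
$$
n\omega_n\le0.53\,X_nY_n,\qquad X_n=\sum_{j>n}\frac{jW_j}{nW_n},\qquad Y_n=\sum_{k=2}^n\frac{n^2W_n}{k^2W_k}. \tag{11}
$$
For $n\ge4$ we have $X_n\le17/16$ and $Y_n\le36/11$ (Sec. S3). Thus $n\omega_n$ stays bounded however long the cascade runs.

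The induction starts from Eq. (7) with $k=1$, which reads
$$
\lambda_1=a_1a_2(4\cos\chi_{11}-2i\sin\chi_{11})+Z',\qquad |Z'|\le2\sum_{m\ge2}a_ma_{m+1}\le a_1a_2 .
$$
Hence $|\sin\chi_{11}|\le1/2$ and $\cos\chi_{11}\ge-1/4$. We may therefore choose $\Delta_2$ with $t_2=|\chi_{11}|\le\pi/6$, and $H_2$ holds. Given $H_{k-1}$, condition (9) follows from Eq. (8) for $k=3,4$ and from Eq. (11) for $k\ge5$:
$$
\begin{aligned}
k=3:&\quad 3\omega_2+2\delta_3\le\pi/4+1.14<\pi,\\
k=4:&\quad 4\omega_3+2\delta_4\le\pi/3+0.76+1.14<\pi,\\
k\ge5:&\quad k\omega_{k-1}+2\delta_k\le\tfrac54\cdot0.53\cdot\tfrac{17}{16}\cdot\tfrac{36}{11}+0.68<3 .
\end{aligned}
$$
So $H_k$ holds for every $k\le N$. At $n=N$ the right side of Eq. (10) is zero. All $t_k$ then vanish, and the equilibrium is synchronized. The bound on the rates is derived in Sec. S3, which completes the proof.

Soliton spectra are too broad for Theorem 2. For them we have the following.

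**Theorem 3.** *There is an absolute constant $C_*<1$ with this property. Let $N\ge2$ and $k_0\ge0$, and suppose that, up to an overall factor,*
$$
\tfrac12\operatorname{sech}(k_0\eta)\le a_\eta\le e^{-k_0\eta}\qquad(1\le\eta\le N). \tag{12}
$$
*Then every admissible equilibrium of coherence at least $C_*$ is synchronized. Hence almost every initial condition of coherence at least $C_*$ synchronizes.*

The class (12) contains the flat, exponential and hyperbolic-secant spectra. The proof is in Sec. S4, and it does not give a numerical value of $C_*$.

Coherence is a weighted average, so many teeth may start with arbitrary phases. In an exponential comb it suffices to align the first $2+O(1/k_0)$ teeth to within a fixed tolerance, because the higher levels carry a small fraction of the weight. For every $k_0>0$, the probability of synchronizing from uniformly random phases is therefore bounded below independently of $N$. In a flat comb, no stable state can have all but a sufficiently small fraction of its teeth aligned unless it is synchronized.

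We consider next the phase steps. Every configuration $\Delta_\eta=s\eta+\pi j_\eta$ with integers $j_\eta$ is an equilibrium, as noted in Ref. [6]. A step, however, reverses the sign of some terms in Eq. (5), so stability is not inherited from the synchronized state.

**Theorem 4.** *(a) If $|[j]_{lm}|\le1$ for all triads and the state is not synchronized, it is linearly unstable for every spectrum.*

*(b) Let $a_1=a_2=A$ and $a_3=\dots=a_N=1$, with $60A\le N\le A^2/7$. Then the state with $\Delta_1=\Delta_3=\pi$ and all other $\Delta_\eta=0$ is asymptotically stable, up to rotation.*

Part (a) follows from $Q(j)=-\sum w_{lm}[j]_{lm}^2<0$. It covers any single step, where $j_\eta$ jumps once from 0 to 1. It also covers the sign pattern $\operatorname{sgn}\cos\eta y$ of two identical pulses at $\theta=\pm y$, where $j_\eta$ is the integer nearest to $\eta y/\pi$.

Part (b) is proved in Sec. S5. The weak teeth form a narrow pulse, which is trapped at the secondary maximum of the pattern made by the two strong teeth. The construction is in the spirit of Ref. [11], with a monotone spectrum. Stability persists by continuity when $a_\eta$ is multiplied by $\rho^\eta$ with $\rho$ slightly below 1. The ratio $1/3$ in Theorem 2 therefore cannot be replaced by an arbitrary number below 1.

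Finally, we state the limits of these results. They concern the reduced model (2), with frozen magnitudes and a common $\zeta$, and not the full LLE. We have not determined the largest ratio for which Theorem 2 holds. We have also not excluded attractors of low coherence for flat spectra, or for exponential spectra with $k_0<\frac12\ln3$, such as the example $k_0=0.1$ of Ref. [6]. Almost-sure synchronization in those cases remains open.

The ternary model thus locks globally when the spectrum is steep, and it has a basin of universal depth when the spectrum is flat, exponential or soliton-like. In both cases the guarantee is independent of the number of teeth. Stable phase steps are possible, but they depend on the shape of the power spectrum.

## Supplemental Material

### S1. Limits of typical trajectories

The flow (3) is a real-analytic gradient flow on a torus. By Łojasiewicz's theorem, each trajectory converges to a single equilibrium [14].

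At an inadmissible equilibrium the Jacobian has a positive eigenvalue. The center-stable manifold theorem [15] then gives a neighborhood with the following property: the points whose forward orbits stay in it lie in a $C^1$ submanifold of positive codimension. Countably many such neighborhoods cover the inadmissible equilibria. A trajectory converging to one of these equilibria lies in one of the submanifolds at some integer time. The time-one map is a diffeomorphism, so these initial conditions form a null set. This is the standard argument of Ref. [16].

### S2. Finite span in Theorem 1

Put $q=r^2$, and extend $x\in\mathbb R^N$ by zero. Let $Q_N$ and $Q_\infty=\langle v,Lv\rangle$ be the forms (5) at the synchronized state. Then
$$
0\le Q_\infty-Q_N=\sum_{l+m>N}q^{l+m}(x_l+x_m)^2\le\frac{4q}{1-q}\sum_{l\le N}q^{N-l}v_l^2 .
$$
The function $q^{N-l}/l$ is log-convex in $l$, so it is at most $\max(q^{N-1},1/N)$ on $1\le l\le N$. Also $\sum l\,v_l^2\le Q_\infty+2(\max P)\|v\|^2$. For fixed $k_0$ it follows that
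$$
Q_\infty-O(1/N)\big(Q_\infty+\|v\|^2\big)\le Q_N\le Q_\infty .
$$
Finitely supported vectors are dense in the form domain of $L$. The min–max principle therefore gives convergence of each eigenvalue.

### S3. Estimates for Theorem 2

Put $\rho=3^{-1/2}$, so that $a_{\eta+1}\le\rho a_\eta$.

*The ratio $b_k/f_k$.* For $k\ge3$ we have $f_k\ge2a_1a_{k-1}$ and $a_ma_{k+m}\le3^{-m}a_1a_{k-1}$. Hence
$$
b_k/f_k\le\tfrac12+\tfrac1{27}<\sin0.57 .
$$
For $k\ge5$ we have $f_k\ge2a_1a_{k-1}+2a_2a_{k-2}$, and $a_ma_{k+m}\le3^{-m}a_2a_{k-2}$ for $m\ge2$. Hence
$$
b_k\le\tfrac23a_1a_{k-1}+2\big(\tfrac16+3^{-k}\big)a_2a_{k-2}\le\tfrac13f_k<f_k\sin0.34 .
$$

*The level weights.* For $k\ge2$ and $1\le l\le k$,
$$
a_la_{k+1-l}\le\rho\Big(\frac{l-1}{k-1}\,a_{l-1}a_{k+1-l}+\frac{k-l}{k-1}\,a_la_{k-l}\Big).
$$
Summing over $l$ gives $f_{k+1}\le\rho kf_k/(k-1)$, and so $W_{k+1}\le kW_k/[3(k-1)]$. For $n\ge4$ this implies
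$$
X_n\le\sum_{i\ge1}3^{-i}\frac{(n+i)(n+i-1)}{n(n-1)}\le\sum_{i\ge1}3^{-i}\frac{(i+4)(i+3)}{12}=\frac{17}{16}.
$$
It also implies
$$
Y_{n+1}\le1+\frac{(n+1)^2}{3n(n-1)}\,Y_n,\qquad Y_2=1,
$$
so $Y_3\le5/2$ and $Y_4\le29/9<36/11$. For $n\ge4$ the coefficient of $Y_n$ is at most $25/36$, and this preserves the bound $36/11$.

*The rates.* Take $x$ with $x_1=0$, and define $t_k$ from $x$ as it was defined from $\Delta$. By Eq. (8), at the synchronized state,
$$
Q(x)\ge\sum W_kt_k^2\ge\sqrt3\,a_1\sum a_k^2t_k^2 .
$$
Since $|x_n|\le n\omega_n$, we also have
$$
a_n|x_n|\le\sum_{k=2}^n\Big(1+\frac{n-k}{2}\Big)\rho^{n-k}a_kt_k .
$$
This convolution kernel sums to $(2-\rho)/[2(1-\rho)^2]<4$. Young's inequality gives $Q(x)\ge(\sqrt3/16)\,a_1\sum a_n^2x_n^2$ on a subspace of codimension one. Every nonzero rate therefore exceeds $a_1/10$.

### S4. Proof of Theorem 3

Write $a_\eta=g_\eta r^\eta$ with $r=e^{-k_0}$ and $q=r^2$. Condition (12) gives $\frac12\le g_\eta\le1$ and $1-g_\eta\le q^\eta$. If $q\le1/12$, Theorem 2 applies, so assume $q>1/12$. Define
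$$
\varepsilon=10^{-3},\qquad M=\sum_{m=0}^Nq^m,\qquad n=\min\big(N,\lceil M/\varepsilon\rceil\big).
$$
We call teeth $1,\dots,n$ the core.

Take any sequence of spectra and admissible equilibria whose coherence tends to 1. It suffices to show that some of these equilibria are synchronized, since otherwise a sequence of counterexamples would exist. We pass to a subsequence along which $n$ is bounded or tends to infinity.

*Step 1: the core is aligned on average.* We have $\sum w_{lm}\le M^2\le4n^2$. Since $M\le1/(1-q)$ for $q<1$, the number $q^n$ is bounded below by an absolute constant. Triads of level at most $n$ have $w_{lm}\ge q^n/8$. Hence
$$
n^{-2}\sum_{l+m\le n}(1-\cos\chi_{lm})\to0. \tag{S1}
$$
We claim that there is a slope $s$, and a choice of real phases with $y_k=\Delta_k-sk\in[-\pi,\pi]$, such that
$$
\sum_{k\le n}|y_k|=o(n). \tag{S2}
$$
For bounded $n$, take $s=\Delta_1$ and use the triads $(1,m)$.

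For $n\to\infty$, we use the $U^2$ case of the theorem of Eisner and Tao on near-extremizers on intervals [17]. It states the following for functions $u$ on $\{1,\dots,n\}$ with $|u|\le1$. Suppose the mean of $u(l+h)\overline{u(l)}\,\overline{u(m+h)}u(m)$, over all such quadruples in the interval, tends to 1. Then there are $s,\varphi$ with $n^{-1}\sum_k|u(k)-e^{i(sk+\varphi)}|\to0$.

For $u(k)=e^{i\Delta_k}$ and $h>0$ the product equals $e^{i(\chi_{mh}-\chi_{lh})}$, and $h<0$ gives the conjugates. There are at least $2n^3/3$ quadruples, and each triad occurs in $O(n)$ of them. So (S1) implies the hypothesis. The conclusion makes most $\chi_{lm}$ close to $\varphi$, and (S1) then forces $e^{i\varphi}\to1$. This proves (S2).

*Step 2: every core tooth is aligned.* This is a self-correction argument of the kind used in linearity testing [18]. For bounded $n$, (S2) already gives $y_k\to0$. Otherwise $M\to\infty$ and $o(n)=o(M)$.

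Divide Eq. (7) by $r^ke^{isk}$. Its two sums then have total weight
$$
D_k\ge\tfrac14\Big(k-1+2\sum_{m=1}^{N-k}q^m\Big)\ge\tfrac14\max(k-1,M-2).
$$
The right side differs from $D_k$ by at most
$$
6\sum_{l\le n}|y_l|+2+4Mq^{n-k}.
$$
The last term accounts for teeth beyond the core and is absent if $n=N$.

If $n<N$, that term is at most $8\varepsilon\max(k,M)$. For $k>n/2$ this holds because $M\le2\varepsilon k$. For $k\le n/2$ it holds because $q^{n-k}\le M/(n-k+1)\le2\varepsilon$. The relative error is thus at most $32\varepsilon+o(1)$. Since $\lambda_k\ge0$, eventually $|y_k|\le0.04$ for all $k\le n$.

*Step 3: the remaining teeth follow.* For $k\ge n$, define $\sigma_k$ and $V_k$ by
$$
\sum_{l\le k}(\Delta_l-\sigma_kl)=0,\qquad V_k=\sum_{l\le k}(\Delta_l-\sigma_kl)^2 .
$$
By (S2), $n|\sigma_n-s|\to0$ and eventually $V_n\le\varepsilon n$.

Suppose $n\le k<N$ and $V_k\le\varepsilon k$. Divide Eq. (7) for tooth $k+1$ by $r^{k+1}e^{i\sigma_k(k+1)}$. Its right side differs from $k$ in three ways:

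- Replacing the factors $g_lg_{k+1-l}$ in the first sum by 1 costs at most $2M$.
- The resulting sum differs from $k$ by at most $2V_k$. This follows from $|e^{iy}-1-iy|\le y^2/2$, because the linear terms cancel.
- The other terms are at most $2M$ in modulus.

Since $M\le\varepsilon k$, the total error is at most $6\varepsilon k$. We can therefore choose $\Delta_{k+1}=\sigma_k(k+1)+\xi$ with $|\xi|\le7\varepsilon$. Then $\sigma_{k+1}-\sigma_k=2\xi/[(k+1)(k+2)]$, and
$$
\sqrt{V_{k+1}}\le\sqrt{\varepsilon k+49\varepsilon^2}+\frac{14\varepsilon}{\sqrt{k+1}}\le\sqrt{\varepsilon(k+1)} .
$$
The last inequality holds because $28\sqrt\varepsilon\le1-49\varepsilon$. The induction thus continues to $N$, and $|\sigma_N-\sigma_k|\le14\varepsilon/(k+1)$.

Steps 2 and 3 give $|\Delta_k-\sigma_Nk|<0.1$ for all $k\le N$, so every $|\chi_{lm}|<\pi$. Equation (4) with $x=\Delta$ reads $\sum w_{lm}\chi_{lm}\sin\chi_{lm}=0$. All mismatches therefore vanish, and the equilibrium is synchronized. The statement about trajectories follows from Sec. S1, because coherence never decreases.

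### S5. Proof of Theorem 4(b)

We show that $Q(x)>0$ unless $x_\eta\propto\eta$. Subtract a multiple of $\eta$ so that $\sum_{k\ge4}x_k=0$, and put
$$
S=\sum_{k\ge4}x_k^2,\qquad p=2x_1-x_2,\qquad p'=x_1+x_2-x_3 .
$$
Up to order, the triads with $\cos\chi=-1$ are $(2,3)$, together with $(1,m)$ and $(3,m)$ for $m\ge4$. All others have $\cos\chi=1$.

Expanding both sides verifies, for any $u\in\mathbb R^N$, the identity
$$
\sum_{l+m\le N}[u]_{lm}^2=(N+1)\sum u_k^2-2\Big(\sum u_k\Big)^2+\frac13\sum_{l+m+j=N+1}(u_l+u_m+u_j)^2,
$$
where all indices are positive. Apply it to $u=(0,0,0,x_4,\dots,x_N)$. The triads with an index at most 3 contribute at most $24S$ to the left side. Hence the triads with $l,m\ge4$ contribute at least $(N-23)S$ to $Q$.

For the other triads we use
$$
\tfrac34y^2-3d^2\le(y+d)^2\le\tfrac32y^2+3d^2,\qquad \sum_{m\ge4}(x_m-x_{m+l})^2\le4S,
$$
together with $x_2=2x_1-p$ and $x_3=3x_1-p-p'$. Counting both orders, their contributions to $Q$ are bounded below as follows:
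$$
\begin{aligned}
(1,1),\,(1,2):&\quad A^3p^2+2A^2p'^2,\\
(2,m),\ m\ge4:&\quad A\big[\tfrac92(N-5)x_1^2-\tfrac92Np^2-24S\big],\\
(1,m),\ m\ge4:&\quad -A\big[3(N-4)x_1^2+24S\big],\\
(2,3):&\quad -8A\big(25x_1^2+4p^2+p'^2+S\big),\\
(3,m),\ m\ge4:&\quad -12N\big(9x_1^2+p^2+p'^2\big)-16S .
\end{aligned}
$$
The triads $(1,3)$, $(2,2)$ and $(3,3)$ contribute nonnegative terms. Adding everything gives
$$
\begin{aligned}
Q\ge{}&\big(\tfrac32AN-211A-108N\big)x_1^2+\big(A^3-\tfrac92AN-32A-12N\big)p^2\\
&+\big(2A^2-8A-12N\big)p'^2+(N-56A-39)S .
\end{aligned}
$$
The condition $60A\le N\le A^2/7$ forces $A\ge420$ and makes all four coefficients positive. So $Q$ is positive definite transverse to the rotation mode, and the circle of rotated states is asymptotically stable. It is not synchronized, because $\chi_{14}=\pi$.
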